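# An elementary proof of Dadarlat's UHF-embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dadarlat proved that a separable exact residually finite-dimensional C\*-algebra with locally finitely generated rational $K^0$-homology embeds in a UHF algebra. His proof imports the Dadarlat–Eilers uniqueness theorem and a Voiculescu-type approximation theorem. We give a short proof that uses neither. The K-theoretic step is carried out by one $2\times2$ rotation matrix, applied in two rounds to a finite direct sum.

## 1. Introduction

A C\*-algebra $A$ is *residually finite-dimensional* (RFD) if its finite-dimensional representations separate points. It is *exact* if the minimal tensor product with $A$ preserves short exact sequences. Write $K^0(D)=KK(D,\mathbb C)$. The *rational $K^0$-homology of $A$ is locally finitely generated* if every finite subset of $A$ can be approximated arbitrarily well by elements of a C\*-subalgebra $D\subset A$ with $\dim_{\mathbb Q}K^0(D)\otimes\mathbb Q<\infty$. The subalgebra may depend on the finite set and the tolerance.

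**Theorem.** *Let $A$ be a separable exact RFD C\*-algebra whose rational $K^0$-homology is locally finitely generated. Then $A$ embeds in every infinite-dimensional UHF algebra.*

With "some UHF algebra" as the conclusion, this is the main theorem of Dadarlat [6]. The freedom to prescribe the UHF algebra is a minor by-product of our proof.

### Previous work

Under the universal coefficient theorem (UCT), Lin [10] proved AF-embeddability of separable nuclear RFD algebras, and Dadarlat [5] proved UHF-embeddability of separable exact RFD algebras. Schafhauser [15] proved AF-embeddability of separable exact UCT algebras with a faithful amenable trace. The theorem above does not assume the UCT.

The only earlier proof I know is the one in [6]; see also the recent survey [16, §2]. It rests on two substantial results.

1. **The Dadarlat–Eilers uniqueness theorem** [7, Theorem 3.12]. Stable uniqueness was also proved by Lin [11]. The Dadarlat–Eilers argument uses operator homotopy and the theory of derivations. Gabe and Szabó [8] removed the derivations, but still first prove that homotopy implies stable operator homotopy. Szabó [17] has since strengthened the theorem.
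2. **A Voiculescu-type theorem for exact algebras** [4, Proposition 6.1]. For an exact RFD algebra, it approximates every faithful unital representation containing no nonzero compact operators by an infinite multiple of a finite-dimensional representation.

### What is new

The contribution is a proof that needs neither result. Two weaker statements suffice, and each has a short direct proof.

- **Lemma 1** gives stable equivalence for one finite set and one tolerance, with no control on the added representation. We obtain it by an explicit rotation, directly from the homotopy that defines equality in $K^0$.
- **Lemma 2** places that added representation approximately in a corner of an infinite multiple of a finite-dimensional representation. The complementary corner need not be multiplicative, because the unitary from Lemma 1 is extended by the identity there. So no absorption theorem is needed.

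The proof does not use operator homotopy, the Kasparov product, Paschke duality, derivations, Voiculescu's theorem, or Kirchberg's characterization of exactness by nuclear embeddings. Beyond basic C\*-algebra theory, its inputs are the three textbook facts in Section 2.

Several ideas are borrowed. The integer arithmetic and the Cauchy sequence in Section 5 follow [6]. The use of a quasicentral approximate unit along a subdivided homotopy goes back to Voiculescu [18]. Alternating direct sums are a familiar device for point-norm homotopies; compare [3]. The first half of the proof of Lemma 2 is a standard argument of Kirchberg and Pisier; see [14]. The statement of Lemma 1 is a special case of the known stable uniqueness theorems. I have not seen the proof given here elsewhere, though [17] mentions a recent treatment of stable uniqueness by Cuntz that I have not consulted.

## 2. Notation and standard facts

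Representations act on separable Hilbert spaces and may be degenerate. We write $m\pi$ for the direct sum of $m$ copies of $\pi$, and $\pi^\infty=\pi\otimes1_{\ell^2}$. The compact operators on $H$ are denoted by $\mathcal K(H)$.

Let a finite set $F$ be given, together with maps $\varphi:F\to B(H)$ and $\psi:F\to B(H')$.

- We write $\varphi\sim_\varepsilon\psi$ if there is a unitary $u:H\to H'$ with $\|u\varphi(a)u^*-\psi(a)\|<\varepsilon$ for all $a\in F$.
- We write $\varphi\approx_\varepsilon\psi$ if moreover $H=H'$ and $u$ can be chosen in $1+\mathcal K(H)$.

For both relations, errors add under composition and do not grow under finite direct sums. For $\approx_\varepsilon$, the order of infinite-dimensional summands matters.

**(A) Equality in $K^0$, in Cuntz's picture** ([2]; [9, §4.1]). Let $D$ be separable, and let $\varphi,\psi:D\to M_d$ be representations. Then $[\varphi]=[\psi]$ in $K^0(D)$ means that there are representations $\alpha_t,\beta_t$ of $D$ on $H=\mathbb C^d\oplus\ell^2$, for $t\in[0,1]$, such that:

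- $t\mapsto\alpha_t(a)$ and $t\mapsto\beta_t(a)$ are $*$-strongly continuous for each $a\in D$;
- $t\mapsto\alpha_t(a)-\beta_t(a)$ belongs to $C([0,1],\mathcal K(H))$ for each $a\in D$;
- $\alpha_0=\varphi\oplus0$, $\beta_0=\psi\oplus0$, and $\alpha_1=\beta_1$.

**(B) Quasicentral approximate units** ([1]; [13, Theorem 3.12.14]). Let $J$ be a closed ideal in a C\*-algebra $M$. The convex hull of any approximate unit of $J$ contains an approximate unit $(e_\lambda)$ with $\|[e_\lambda,x]\|\to0$ for all $x\in M$.

By polynomial approximation, $\|[f(e_\lambda),x]\|\to0$ for every $f\in C[0,1]$. Also $\|(1-e_\lambda)^{1/2}y\|^2=\|y^*(1-e_\lambda)y\|\to0$ for every $y\in J$.

**(C) Extension and factorization of complete contractions** (Wittstock, Haagerup, Paulsen; [12, Theorems 8.2 and 8.4]). Let $T$ be a complete contraction from a subspace of $M_k$ into $B(H)$, with $H$ separable. Then there are isometries $V,W:H\to\mathbb C^k\otimes\ell^2$ with $T(y)=W^*(y\otimes1)V$.

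## 3. A rotation

**Lemma 1.** *Let $D$ be a separable C\*-algebra, and let $\varphi,\psi:D\to M_d$ be representations with $[\varphi]=[\psi]$ in $K^0(D)$. For every finite $F\subset D$ and every $\varepsilon>0$, there is a representation $\sigma$ of $D$ with*
$$\varphi\oplus\sigma\approx_\varepsilon\psi\oplus\sigma .$$

*Proof.* Take $\alpha_t,\beta_t$ from (A), and put $\delta=\varepsilon/8$. The algebra $J=C([0,1],\mathcal K(H))$ is an ideal in the C\*-algebra of bounded $*$-strongly continuous functions $[0,1]\to B(H)$. It has an approximate unit of constant finite-rank projections. By (B), there is a compact operator $0\le e\le1$ such that
$$s=e^{1/2},\qquad c=(1-e)^{1/2}$$
satisfy the following for all $a\in F$ and $t\in[0,1]$:

- the commutators of $s$ and $c$ with $\alpha_t(a)$ and $\beta_t(a)$ have norm less than $\delta$;
- $\|c(\alpha_t(a)-\beta_t(a))\|<\delta$.

Since $s$ is compact, the functions $t\mapsto s\alpha_t(a)$ and $t\mapsto s\beta_t(a)$ are norm continuous. Choose $n$ so that, for $a\in F$, they vary by less than $\delta$ on intervals of length $1/n$.

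The rotation
$$u=\begin{pmatrix}c&-s\\ s&c\end{pmatrix}$$
is a unitary in $1+\mathcal K(H\oplus H)$. Suppressing the argument $a\in F$, we have
$$
u(\alpha_r\oplus\beta_t)-(\beta_r\oplus\alpha_t)u=
\begin{pmatrix}
c(\alpha_r-\beta_r)+[c,\beta_r]& s(\beta_r-\beta_t)-[s,\beta_r]\\
s(\alpha_r-\alpha_t)+[s,\alpha_t]& c(\beta_t-\alpha_t)+[c,\alpha_t]
\end{pmatrix}.
$$
If $|r-t|\le1/n$, each entry has norm less than $2\delta$, so the matrix has norm less than $4\delta$. Rescale the parameter interval to $[0,n]$. Then $\alpha_n=\beta_n$, and
$$
\alpha_r\oplus\beta_t\approx_{\varepsilon/2}\beta_r\oplus\alpha_t
\qquad\text{whenever }|r-t|\le1. \tag{1}
$$

Put $\theta=(\beta_1\oplus\alpha_1)\oplus\dots\oplus(\beta_{n-1}\oplus\alpha_{n-1})\oplus\beta_n$. Apply (1) first with $t=r+1$ and then with $t=r$:
$$
\begin{aligned}
\alpha_0\oplus\theta
&=(\alpha_0\oplus\beta_1)\oplus(\alpha_1\oplus\beta_2)\oplus\dots\oplus(\alpha_{n-1}\oplus\beta_n)\\
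&\approx_{\varepsilon/2}(\beta_0\oplus\alpha_1)\oplus(\beta_1\oplus\alpha_2)\oplus\dots\oplus(\beta_{n-1}\oplus\alpha_n)\\
&=\beta_0\oplus(\alpha_1\oplus\beta_1)\oplus\dots\oplus(\alpha_{n-1}\oplus\beta_{n-1})\oplus\beta_n\\
&\approx_{\varepsilon/2}\beta_0\oplus\theta .
\end{aligned}
$$
The two equalities only move brackets and use $\alpha_n=\beta_n$; they do not permute summands. Take $\sigma=0_{\ell^2}\oplus\theta$. ∎

## 4. The use of exactness

From now on, $A$ is separable, exact and RFD. Fix a separating sequence $\chi_1,\chi_2,\dots$ of finite-dimensional representations of $A$. Let $\chi_0$ be the zero representation on $\mathbb C$, and put
$$\pi_n=\chi_0\oplus\chi_1\oplus\dots\oplus\chi_n .$$

**Lemma 2.** *Let $D\subset A$ be a C\*-subalgebra, let $F\subset D$ be finite, and let $\varepsilon>0$. All sufficiently large $n$ have the following property. For every representation $\sigma$ of $D$, there is a linear map $\tau$ from $D$ to the operators on some Hilbert space such that*
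$$\sigma\oplus\tau\sim_\varepsilon\pi_n^\infty .$$

*Proof.* Adjoin a new unit to obtain $\tilde D\subset\tilde A$, and extend all representations unitally. The algebra $\tilde A$ is exact. Because $\chi_0$ is included, the $\pi_n$ separate its points. Since unitaries span $\tilde D$ and all our maps are linear, we may assume, after shrinking $\varepsilon$, that $F$ consists of unitaries of $\tilde D$ and that $1\in F=F^*$.

Put $E=\operatorname{span}F$. Choose $0<b<1$ so that $\eta=\sqrt{2-2b}$ satisfies $4\eta<\varepsilon$. We claim that, for all large $n$,
$$
\|(\pi_n\otimes\mathrm{id})(x)\|\ge b\|x\|
\qquad(d\ge1,\ x\in E\otimes M_d). \tag{2}
$$

The left side increases with $n$. So if the claim fails, then for every $n$ there is $x_n\in E\otimes M_{d_n}$ with $\|x_n\|=1$ and $\|(\pi_n\otimes\mathrm{id})(x_n)\|<b$. Let $L=\prod_nM_{d_n}$, let $I$ be the ideal of null sequences, and let $q:L\to L/I$ be the quotient map.

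Since $E$ is finite-dimensional, $x=(x_n)$ defines an element of $E\otimes L$. Its distance from $\tilde A\otimes I$ is at least $1$, because the coordinates of an element of $\tilde A\otimes I$ tend to zero. By exactness, this distance equals $\|(\mathrm{id}\otimes q)(x)\|$. Hence
$$
1\le\|(\mathrm{id}\otimes q)(x)\|
=\sup_j\|(\pi_j\otimes q)(x)\|
=\sup_j\limsup_n\|(\pi_j\otimes\mathrm{id})(x_n)\|\le b,
$$
a contradiction.

Now let $\pi=\pi_n$ satisfy (2), and let $\sigma$ be given. By (2), the map $\pi(x)\mapsto b\,\sigma(x)$ is a well-defined complete contraction on $\pi(E)$. By (C), there are isometries $V,W$ with
$$W^*\pi^\infty(a)V=b\,\sigma(a)\qquad(a\in F).$$
For $a\in F$, the isometries $X=\pi^\infty(a)V$ and $Y=W\sigma(a)$ satisfy $Y^*X=b1$. Thus $(X-Y)^*(X-Y)=(2-2b)1$, and $\|X-Y\|\le\eta$. The case $a=1$ gives $\|V-W\|\le\eta$. Therefore
$$R(a)=\pi^\infty(a)V-V\sigma(a)$$
has norm at most $2\eta$ for every $a\in F$.

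Let $Q=1-VV^*$, and let $\tau(a)=Q\pi^\infty(a)Q$ act on the range of $Q$. For $a\in F$, the operator
$$
\pi^\infty(a)-V\sigma(a)V^*-Q\pi^\infty(a)Q=R(a)V^*+VR(a^*)^*Q
$$
has norm at most $4\eta<\varepsilon$. So the unitary $(\xi,\zeta)\mapsto V\xi+\zeta$ implements $\sigma\oplus\tau\sim_\varepsilon\pi^\infty$. ∎

## 5. The embedding

Assume now also that the rational $K^0$-homology of $A$ is locally finitely generated.

**Lemma 3.** *Let $F\subset A$ be finite and let $\varepsilon>0$. All sufficiently large $n$ have the following property. For every $l$, and all $m$ sufficiently large depending on $n$ and $l$, there is a finite-dimensional representation $\kappa$ of $A$ with*
$$\pi_l\oplus\kappa\sim_\varepsilon m\pi_n .$$

*Proof.* Put $\delta=\varepsilon/5$. Move each element of $F$ by less than $\delta$ into a subalgebra $D$ for which $K^0(D)\otimes\mathbb Q$ is finite-dimensional. Representations are contractive, so it suffices to obtain error $3\delta$ on the new set, which we again call $F$.

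For a finite-dimensional representation $\rho$ of $A$, put
$$\langle\rho\rangle=([\rho|_D],\dim\rho)\in K^0(D)\oplus\mathbb Z .$$
Take $n$ so large that Lemma 2 applies to $(D,F,\delta)$, and that $\langle\chi_0\rangle,\dots,\langle\chi_n\rangle$ have the same rational span as all the $\langle\chi_j\rangle$. Write $\pi=\pi_n$.

Given $l$, clear denominators and torsion to obtain integers $p\ge1$ and $z_0,\dots,z_n$ with $p\langle\pi_l\rangle=\sum_{j=0}^nz_j\langle\chi_j\rangle$. Choose a positive integer $z\ge\max_jz_j$, and set
$$
\varphi=p\pi_l\oplus\bigoplus_{j=0}^n(z-z_j)\chi_j,\qquad \psi=z\pi .
$$
Then $\langle\varphi\rangle=\langle\psi\rangle$. So we may regard $\varphi$ and $\psi$ as acting on the same space $\mathbb C^d$, and their restrictions have the same class in $K^0(D)$.

Lemma 1 gives a representation $\sigma$ of $D$ and a unitary $v\in1+\mathcal K$ implementing $\varphi\oplus\sigma\approx_\delta\psi\oplus\sigma$. Lemma 2 gives a map $\tau$ and a unitary $w$ implementing $\sigma\oplus\tau\sim_\delta\pi^\infty$. The unitary
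$$u=(1_d\oplus w)(v\oplus1)(1_d\oplus w)^*$$
lies in $1+\mathcal K$ and implements
$$
\varphi\oplus\pi^\infty\approx_{3\delta}\psi\oplus\pi^\infty . \tag{3}
$$

By the spectral theorem, $u=\exp(ih)$ with $h$ compact and self-adjoint. Let $P_N$ be the projection onto the sum of $\mathbb C^d$ and the first $N$ copies of the space of $\pi$. The unitaries $u_N=\exp(iP_NhP_N)$ converge to $u$ in norm, so they also implement (3) for all large $N$. The projection $P_N$ commutes with $u_N$ and with both representations in (3). Restricting to its range gives
$$\varphi\oplus N\pi\sim_{3\delta}(z+N)\pi$$
for all large $N$. The left side is a finite-dimensional representation of $A$ with $\pi_l$ as a direct summand. ∎

**Proof of the Theorem.** Let $B$ be an infinite-dimensional UHF algebra. Fix an increasing chain of unital full matrix subalgebras with dense union in $B$. Choose finite sets $F_1\subset F_2\subset\cdots$ with dense union in $A$. Choose $n_1<n_2<\cdots$ so that $n_i$ has the property in Lemma 3 for $(F_i,2^{-i})$.

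We construct members $B_1\subset B_2\subset\cdots$ of the chain and representations $\gamma_i:A\to B_i$ such that $\gamma_i$ has $\pi_{n_i}$ as a direct summand and
$$
\|\gamma_{i+1}(a)-\gamma_i(a)\|<2^{-i}\qquad(a\in F_i). \tag{4}
$$

Start with $\gamma_1=\pi_{n_1}\oplus0$ in a sufficiently large $B_1$. Suppose $\gamma_i\cong\pi_{n_i}\oplus\rho$ has been constructed. Choose $B_{i+1}$ so that the multiplicity $m$ of the inclusion $B_i\subset B_{i+1}$ is large enough for Lemma 3 with $l=n_{i+1}$. Viewed in $B_{i+1}$, the representation $\gamma_i$ is unitarily equivalent to $m\pi_{n_i}\oplus m\rho$. On $F_i$ we have
$$\pi_{n_{i+1}}\oplus\kappa\oplus m\rho\ \sim_{2^{-i}}\ m\pi_{n_i}\oplus m\rho .$$
A suitable unitary conjugate of the left side is the required $\gamma_{i+1}$.

By (4) and contractivity, the $\gamma_i$ converge pointwise to a $*$-homomorphism $\gamma:A\to B$. It is injective, since
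$$\|\gamma(a)\|=\lim_i\|\gamma_i(a)\|\ge\lim_i\|\pi_{n_i}(a)\|=\|a\|.\qquad∎$$

**Remarks.**

1. If $A$ is unital, then $\gamma$ is a unital embedding into the corner $\gamma(1)B\gamma(1)$, which is again a UHF algebra.
2. The proof uses only that the classes $[\chi_j|_D]$ have finite-dimensional rational span for each approximating subalgebra $D$. It therefore also covers the weaker hypothesis in the closing remark of [6].

## References

1. W. Arveson, *Notes on extensions of C\*-algebras*, Duke Math. J. 44 (1977), 329–355.
2. J. Cuntz, *Generalized homomorphisms between C\*-algebras and KK-theory*, Lecture Notes in Math. 1031, Springer, 1983, 31–45.
3. M. Dadarlat, *Approximately unitarily equivalent morphisms and inductive limit C\*-algebras*, K-Theory 9 (1995), 117–137.
4. M. Dadarlat, *Residually finite dimensional C\*-algebras and subquotients of the CAR algebra*, Math. Res. Lett. 8 (2001), 545–555.
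5. M. Dadarlat, *On the topology of the Kasparov groups and its applications*, J. Funct. Anal. 228 (2005), 394–418.
6. M. Dadarlat, *AF-embeddings of residually finite dimensional C\*-algebras*, Münster J. Math. 11 (2018); arXiv:1807.03230.
7. M. Dadarlat and S. Eilers, *Asymptotic unitary equivalence in KK-theory*, K-Theory 23 (2001), 305–322.
8. J. Gabe and G. Szabó, *The stable uniqueness theorem for equivariant Kasparov theory*, arXiv:2202.09809.
9. K. K. Jensen and K. Thomsen, *Elements of KK-theory*, Birkhäuser, 1991.
10. H. Lin, *Residually finite dimensional and AF-embeddable C\*-algebras*, Proc. Amer. Math. Soc. 129 (2001), 1689–1696.
11. H. Lin, *Stable approximate unitary equivalence of homomorphisms*, J. Operator Theory 47 (2002), 343–378.
12. V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.
13. G. K. Pedersen, *C\*-Algebras and Their Automorphism Groups*, Academic Press, 1979.
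14. G. Pisier, *Exact operator spaces*, Astérisque 232 (1995), 159–186.
15. C. Schafhauser, *Subalgebras of simple AF-algebras*, Ann. of Math. 192 (2020), 309–352.
16. C. Schafhauser, *On the AF embedding problem*, arXiv:2611.27471.
17. G. Szabó, *The uniqueness theorem for Kasparov theory*, arXiv:2601.23029.
18. D. Voiculescu, *A note on quasidiagonal C\*-algebras and homotopy*, Duke Math. J. 62 (1991), 267–271.
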